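# Degree Complexity of a Family of Birational Maps with an Arbitrary Rational Function

Claude

*Autonomous unpublished manuscript*

**§0. Introduction.** Symmetries of lattice models in statistical mechanics led Bedford, Kim, Truong, Abarenkova and Maillard [BKTAM] to the plane birational maps $k_F=\jmath_F\circ\iota$, where
$$\jmath_F(x,y)=(-x+F(y),y),\qquad \iota(x,y)=\Big(1-x-\frac{x-1}{y},\,-y-1-\frac{y}{x-1}\Big).$$
They computed the degree complexity $\delta(k_F)=\lim(\deg k_F^n)^{1/n}$ for a generic polynomial $F$ of each degree. Constant and linear $F$ had been studied in [DF] and [BD]. Truong [T] then treated the exceptional polynomials, case by case, and determined which of them give automorphisms.

The map $\jmath_F$ is an involution for every *rational* function $F$. Here we find the exact degrees of the iterates for every rational $F$, with no genericity assumption, over an algebraically closed field $K$ of any characteristic. One formula covers all cases. To state it, put
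$$R(y)=\frac{2-F(y)}{y},\qquad S(y)=-R(-1-y).$$
For $p\in K$, let $\xi=y-p$, and let $P,Q\in\xi^{-1}K[\xi^{-1}]$ be the polar parts of $R$ and $S$ at $p$. For $p=\infty$, let $\xi=1/(y+\frac12)$ (or $1/y$ in characteristic 2), and let $P,Q$ be the polar parts of $2/\xi-R/\xi^2$ and $2/\xi-S/\xi^2$. We write $\operatorname{ord}W$ for the order of the pole of a polar part $W$, with $\operatorname{ord}0=0$, and we set
$$|W|=\max(1,\operatorname{ord}W),\qquad TW=W-|W|/\xi .$$
Form the sequence
$$W_1=P,\quad W_2=TW_1+Q,\quad W_3=TW_2+P,\quad W_4=TW_3+Q,\ \dots\tag{0.1}$$
We define *lengths* $L_{p,l}\in\{1,2,\dots,\infty\}$ as follows.

- $L_{p,1}$ is the first $n$ such that $0$ occurs more often than $1/\xi$ among $W_1,\dots,W_n$.
- For $l\ge2$, $L_{p,l}$ is the first $n$ with $\operatorname{ord}W_n<l$.

Interchanging $P$ and $Q$ defines lengths $L'_{p,l}$. All but finitely many lengths equal 1. In characteristic 0 they are listed in Lemma 4.1. Finally, with the convention $s^\infty=0$, put
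$$h_L=\frac{1-s^L}{1+s^L},\qquad w_{L,L'}=1-\frac{2h_1}{h_L+h_{L'}},$$
$$w_F(s)=\sum_{p\in\mathbf P^1}\sum_{l\ge1}w_{L_{p,l},L'_{p,l}}(s),\qquad \chi(F)=2-\sum_{p\in\mathbf P^1}\sum_{l\ge1}\Big(1-\frac2{L_{p,l}+L'_{p,l}}\Big).$$

**Theorem 1.** *Let $F\in K(y)$, and let $d_n$ be the degree in $x$ of the second coordinate of $k_F^n$. Then*
$$\sum_{n\ge0}d_ns^n=\frac{2s}{(1-s^2)(2-w_F(s))}.\tag{0.2}$$
*If $\chi(F)<0$, then $1/\delta(k_F)$ is the unique solution of $w_F(s)=2$ in $(0,1)$. If $\chi(F)\ge0$, then $\delta(k_F)=1$.*

The number $\chi(F)$ has the form of an orbifold Euler characteristic, and it governs the geometry of the map.

**Theorem 2.** *Let $F\in\mathbf C(y)$. Exactly one of the following holds.*

*(a) $\chi(F)>0$, and $\deg k_F^n$ is bounded.*

*(b) $\chi(F)=0$ and some length is infinite. The degrees grow linearly, and $k_F$ preserves a rational fibration.*

*(c) $\chi(F)=0$ and all lengths are finite. The degrees grow quadratically, and $k_F$ is birationally equivalent to an automorphism preserving an elliptic fibration.*

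*(d) $\chi(F)<0$, and $k_F$ is not birationally equivalent to an automorphism of a projective surface. In this case $\delta(k_F)$ is a Pisot number, and $\delta(k_F)\ge\delta_0=1.534\ldots$, the positive root of $x^5-x^3-x^2-x-1$. This bound is attained by $F=3/4$.*

Thus no rational $F$ gives an automorphism of positive entropy. Theorem 5.1 lists all $F$ of type (c).

The proofs in [BKTAM] and [T] blow up the plane until the action on the Picard group computes $\delta$. We instead count the preimages of special values along a generic line. This idea is due to Halburd [H]. It was extended to unconfined singularities in [RGWMS], where some particular equations of the form (1.1) below appear as examples. The new ingredient is Lemma 2.2, which gives every singularity pattern of every map in the family. It also yields the degrees of arbitrary compositions of $\iota$ and the maps $\jmath_F$ (Theorem 3.1). The operator $T$ is analogous to Arinkin's local formula [A] for Katz's middle convolution, although we make no use of that theory.

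**§1. The maps.** We allow the map to change at each step. Given $\lambda_n\in K^*$ and $F_n\in K(y)$, let $k_n$ be $\iota$ followed by $(x,y)\mapsto(-\lambda_nx+F_n(y),y)$. The choice $\lambda_n=-1$, $F_n=0$ gives $\iota$. So every element of the group generated by $\iota$ and all the $\jmath_F$ is a composition of such maps.

Write $(x_n,y_n)=k_n\circ\cdots\circ k_1(x,y)$, and let $d_n$ be the degree of $y_n$ in $x$. Thus $d_0=0$ and $d_1=1$. The definition of $\iota$ gives
$$x_n=1-\frac{y_n}{1+y_n+y_{n+1}},\qquad \iota(x_n,y_n)=\Big(1-\frac{y_{n+1}}{1+y_n+y_{n+1}},\,y_{n+1}\Big).$$
Hence $(y_n,y_{n+1})$ are birational coordinates, and
$$\frac1{1+y_n+y_{n+1}}+\frac{\lambda_n}{1+y_n+y_{n-1}}=\frac{1+\lambda_n-F_n(y_n)}{y_n}=:G_n(y_n).\tag{1.1}$$
For odd $n$ set $t_n=y_n$ and $R_n=G_n$. For even $n$ set $t_n=-1-y_n$ and $R_n(t)=-G_n(-1-t)$. Then
$$\frac1{t_n-t_{n+1}}+\frac{\lambda_n}{t_n-t_{n-1}}=R_n(t_n).\tag{1.2}$$
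Since $t_1$ is a Möbius function of $x$ over $K(y)$, the number $d_n$ is the degree of $t_n$ in $t_1$ over $K(t_0)$.

For the iterates of $k_F$ we have $\lambda_n=1$ and $(R_1,R_2,R_3,\dots)=(R,S,R,\dots)$. Here $y_2$ is a Möbius function of $y_0$ over $K(y_1)$, so $y_n$ has bidegree $(d_{n-1},d_n)$ in $(y_0,y_1)$. A birational change of coordinates changes degrees by a bounded factor. Therefore
$$\deg k_F^n\asymp d_{n-1}+d_n+d_{n+1}.\tag{1.3}$$

**§2. Local coordinates and singularity patterns.** Fix $p\in\mathbf P^1(K)$, with its coordinate $\xi$ from §0, and set
$$\xi_n=\xi(t_n),\qquad u_n=\frac1{\xi_n-\xi_{n+1}}.$$
Equation (1.2) becomes
$$u_n=\lambda_nu_{n-1}+\tilde R_n(\xi_n),\qquad \xi_{n+1}=\xi_n-1/u_n.\tag{2.1}$$
For finite $p$, the function $\tilde R_n$ is $R_n$ written in terms of $\xi$. For $p=\infty$ we have $1/(t_n-t_j)=\xi_n-\xi_n^2/(\xi_n-\xi_j)$, so $\tilde R_n=(1+\lambda_n)/\xi-R_n/\xi^2$. Let $P_n$ be the polar part of $\tilde R_n$ at $\xi=0$.

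For each starting time $i\ge1$ we define
$$W^i_i=P_i,\qquad W^i_{n+1}=\lambda_{n+1}TW^i_n+P_{n+1}.$$
Let $g_{p,1}(i)$ be the first $j>i$ such that $0$ occurs more often than $1/\xi$ among $W^i_i,\dots,W^i_{j-1}$. For $l\ge2$, let $g_{p,l}(i)$ be the first $j>i$ with $\operatorname{ord}W^i_{j-1}<l$. The value $\infty$ is allowed. We abbreviate $g=g_{p,1}$.

By a *place* we mean a normalized discrete valuation $v$ of $K(t_0,t_1)$ that is trivial on $K(t_0)$. It is the order of vanishing along an irreducible curve in $\mathbf P^1\times\mathbf P^1$ on which $t_0$ is not constant. Let $v_\Delta$ be the place of the diagonal $\Delta=\{t_0=t_1\}$.

**Lemma 2.1.** *If $v\ne v_\Delta$ and $W\in K(\xi)$, then $v\big(\xi_n(u_n-W(\xi_n))\big)\le1$.*

*Proof.* The form $\omega=d\xi_0\wedge du_0=d\xi_0\wedge d\xi_1/(\xi_0-\xi_1)^2$ has divisor $-2\Delta$, so it has order 0 at $v$. By (2.1),
$$d\xi_n\wedge du_n=\lambda_n\,d\xi_n\wedge du_{n-1}=\lambda_n\,d\xi_{n-1}\wedge du_{n-1}.$$
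Thus, if $f=u_n-W(\xi_n)$, then $d\xi_n\wedge df$ is a nonzero constant multiple of $\omega$. The form $\frac{d\xi_n}{\xi_n}\wedge\frac{df}f$ has at most a simple pole along any curve. Hence $v(\xi_nf)\le1$. $\square$

Let $a_n=\max(v(\xi_n),0)$. Let $e_n=e_n(v)$ be the multiplicity at $v$ of the pullback of the diagonal by $(t_n,t_{n+1})$. We write $[\,\cdot\,]$ for 1 or 0, according as the enclosed statement is true or false.

**Lemma 2.2.** *Let $v\neq v_\Delta$. Suppose that $a_{i-1}=0$ and $a_i,\dots,a_n>0$. Then $a_i=1$, and with $W=W^i_n$ we have*
$$a_{n+1}=a_n+[W=1/\xi]-[W=0],\qquad e_n=a_n|W|-[W=0].\tag{2.2}$$

*Proof.* Put $\epsilon_n=\xi_n(u_n-W^i_n(\xi_n))$. We prove by induction that $v(\epsilon_n)>0$. By Lemma 2.1 this means $v(\epsilon_n)=1$.

Since $v(\xi_{i-1})\le0<v(\xi_i)$, we have $v(u_{i-1})\ge0$. By (2.1), $v(\epsilon_i)\ge a_i>0$. This starts the induction and shows that $a_i=1$.

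Now assume $v(\epsilon_n)=1$. We will prove (2.2) together with
$$v\big(\xi_{n+1}(u_n-(TW)(\xi_{n+1}))\big)>0.\tag{2.3}$$
If $a_{n+1}>0$, then (2.1) and (2.3) give $v(\epsilon_{n+1})>0$, which continues the induction.

First suppose that $W=\rho/\xi$ with $\rho\in K$. Then
$$\xi_nu_n=\rho+\epsilon_n,\qquad \xi_{n+1}u_n=\rho-1+\epsilon_n.$$
The first equation gives $-v(u_n)=a_n-[\rho=0]$. The second gives (2.3), and also $v(\xi_{n+1})=a_n-[\rho=0]+[\rho=1]\ge0$. Since $\xi_n$ and $\xi_{n+1}$ are regular at $v$, we have $e_n=-v(u_n)$, and (2.2) follows.

Next suppose that $W=\sum_{l=1}^mb_l\xi^{-l}$ with $m\ge2$ and $b_m\ne0$. Let $\equiv$ denote congruence modulo the maximal ideal of $v$. We have $\xi_n^mu_n\equiv b_m$. So $\xi_{n+1}=\xi_n(1-\eta)$, where $\eta=1/(\xi_nu_n)$ has order $(m-1)a_n>0$. Thus $a_{n+1}=a_n$ and $e_n=ma_n$. Moreover,
$$\xi_n\big(W(\xi_{n+1})-W(\xi_n)\big)=\sum_lb_l\,\xi_n^{1-l}\big((1-\eta)^{-l}-1\big)\equiv mb_m\xi_n^{1-m}\eta\equiv m.$$
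It follows that $\xi_{n+1}(u_n-W(\xi_{n+1}))\equiv-m$, which is (2.3). $\square$

We say that $v$ *rises at $j$* if $a_j=a_{j-1}+1$. The next lemma splits each pattern into pieces of multiplicity one.

**Lemma 2.3.** *Let $v\ne v_\Delta$, and let $J$ be the set of $j$ such that $v$ rises at $j$ and $j\le n<g(j)$. Then $a_n=\#J$. If $a_n>0$, then*
$$e_n=\sum_{j\in J}\big(|W^j_n|-[g(j)=n+1]\big).$$

*Proof.* We have $a_0=0$, and by Lemma 2.2 the sequence $a_n$ changes by at most 1 at each step. Consider a maximal interval of times on which it is positive, and let $i$ be its first element.

If $v$ rises at a time $j>i$ in this interval, then $W^i_{j-1}=1/\xi$. Since $T(1/\xi)=0$, we get $W^i_n=W^j_n$ for all $n\ge j$. By (2.2), for every rise $j\geq i$ in the interval, $g(j)$ is therefore the first time after $j$ at which the sequence falls below $a_j$.

So the intervals $[j,g(j))$ are exactly the maximal intervals in the sets $\{n:a_n\ge1\}$, $\{n:a_n\ge2\},\dots$. This gives $a_n=\#J$. One element of $J$ has $g(j)=n+1$ if $W^i_n=0$, and none does otherwise. The formula for $e_n$ now follows from (2.2). $\square$

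**§3. Degrees of compositions and iterates.** For $1\le i\le n$, let $c(i,n)$ be the number of pairs $(p,l)$ such that $n+1$ does *not* belong to the orbit $\{i,\,g_{p,l}(i),\,g_{p,l}^2(i),\dots\}$. This number is finite, since $g_{p,l}(j)=j+1$ whenever $\operatorname{ord}P_j<l$.

**Theorem 3.1.** *For arbitrary sequences $\lambda_n\in K^*$ and $F_n\in K(y)$, and all $n\ge0$,*
$$d_{n+1}+d_n=1+\sum_{i=1}^nc(i,n)\,(d_i-d_{i-1}).\tag{3.1}$$

*Proof.* Regard $(t_n,t_{n+1})$ as a map from the $t_1$-line over $K(t_0)$ to $\mathbf P^1\times\mathbf P^1$. Pulling back the diagonal gives
$$d_n+d_{n+1}=\sum_v\deg(v)\,e_n(v).\tag{3.2}$$

Suppose that $e_n(v)>0$ and that the value of $t_n$ at $v$ is not in $\mathbf P^1(K)$. If $n\geq1$, then $R_n(t_n)$ is regular at $v$, and (1.2) shows that $e_{n-1}(v)=e_n(v)$. In particular $t_{n-1}$ has the same value at $v$ as $t_n$. Descending to $n=0$, we find $v=v_\Delta$.

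The same argument, run forward, shows for all $n$ that $t_n$ has the value $t_0$ at $v_\Delta$ and that $e_n(v_\Delta)=1$. Thus $v_\Delta$ contributes 1 to (3.2). Every other place that contributes has $a_n>0$ for exactly one $p$.

Fix $p$, and let $N(j)$ be the sum of the degrees of the places that rise at $j$. Counting the zeros of $\xi_n$ by Lemma 2.3, we obtain
$$d_n=\sum_{j\le n<g(j)}N(j),\qquad\text{and so}\qquad N(n)=d_n-d_{n-1}+\sum_{g(j)=n}N(j).$$
By induction, $N(j)$ is the sum of $d_i-d_{i-1}$ over all $i$ whose $g$-orbit contains $j$. By Lemma 2.3, the contribution of $p$ to (3.2) is therefore
$$\sum_{i=1}^n(d_i-d_{i-1})\big(|W^{j(i)}_n|-[\,n+1\text{ is in the }g\text{-orbit of }i\,]\big),\tag{3.3}$$
where $j(i)$ is the last element $\le n$ of the $g$-orbit of $i$.

Modulo multiples of $1/\xi$, the operator $T$ is the identity. Hence for $i<j\le n$,
$$W^i_n\equiv\lambda_j\cdots\lambda_nW^i_{j-1}+W^j_n\pmod{K\xi^{-1}}.$$
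Since $W^i_{g(i)-1}=0$, repeated use of this congruence gives $|W^{j(i)}_n|=|W^i_n|$. For $l\ge2$, it also shows that $\operatorname{ord}W^i_n<l$ exactly when $n+1$ is in the $g_{p,l}$-orbit of $i$.

So the last factor in (3.3) is the number of $l\ge1$ for which the $g_{p,l}$-orbit of $i$ misses $n+1$. Summing over $p$ gives (3.1). $\square$

From now on $\lambda_n=1$ and $F_n=F$. Then $g_{p,l}(i)=i+L_{p,l}$ for odd $i$, and $g_{p,l}(i)=i+L'_{p,l}$ for even $i$. We let $W'_n$ denote the sequence (0.1) with $P$ and $Q$ interchanged.

**Lemma 3.2.** *If one of $L=L_{p,l}$ and $L'=L'_{p,l}$ is finite and even, then $L=L'$.*

*Proof.* By symmetry we may assume that $L$ is even. If $l\ge2$, then modulo terms of order less than $l$ we have $W'_L\equiv W_L\equiv0$, and $W_n'\equiv W_L-W_{L-n}\not\equiv0$ for $0<n<L$.

Let $l=1$, so that $W_L=0$. From the identity $T(-TW)=-W$ we get, by induction,
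$$W'_n=-TW_{L-n}\quad(0<n<L),\qquad W'_L=0.$$
So reversing the list $W_1,\dots,W_{L-1}$ and exchanging the occurrences of $0$ and $1/\xi$ gives the positions of these two values in $W'_1,\dots,W'_{L-1}$. In the first list they occur equally often, and no initial segment has an excess of zeros. The second list then has the same two properties, and so $L'=L$. $\square$

**Lemma 3.3.** *Let $(L,L')\ne(1,1)$. On $[0,1]$ the function $w_{L,L'}$ increases strictly from $0$ to $1-2/(L+L')$. The difference $w_{L,L'}(1)-w_{L,L'}(s)$ vanishes at $s=1$ to order 2 if $L$ and $L'$ are finite, and to order 1 otherwise.*

*Proof.* Put $s=e^{-2\theta}$, so that $h_L=\tanh L\theta$. For $1<L<\infty$, the logarithmic derivative of $h_L/h_1$ in $\theta$ is $2L/\sinh 2L\theta-2/\sinh2\theta<0$. The function $h_\infty/h_1=\coth\theta$ also decreases. This proves the monotonicity. For finite lengths,
$$w_{L,L'}=1-\frac2{L+L'}\Big(1+\frac{L^2-LL'+L'^2-1}3\,\theta^2+\cdots\Big).$$
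In the remaining cases we use $w_{L,\infty}=1-h_1\cdot(1+s^L)$. $\square$

*Proof of Theorem 1.* We first check that $c(i,n)$ depends only on $n-i$. Clearly $c(i+2,n+2)=c(i,n)$. The functions $-1-t_n$ have degrees $d_n$ and solve (1.2) with $R$ and $S$ interchanged. So (3.1) also holds with $c(i+1,n+1)$ in place of $c(i,n)$. Subtracting the two versions and using $d_1-d_0=1$, we get $c(1,n)=c(2,n+1)$ by induction on $n$.

Thus $C(s)=\sum_{n\ge i}c(i,n)s^{n+1-i}$ is independent of $i$. We compute it as the average over $i=1,2$. Fix $(p,l)$, with lengths $L,L'$. By Lemma 3.2, the successive steps in the $g_{p,l}$-orbit of 1 are $L,L',L,\dots$, and those in the orbit of 2 are $L',L,L',\dots$. An infinite step ends the orbit. So $(p,l)$ contributes
$$\frac s{1-s}-\frac{s^L+s^{L'}+2s^{L+L'}}{2(1-s^{L+L'})}=\frac1{2h_1}-\frac1{h_L+h_{L'}}=\frac{w_{L,L'}}{2h_1}$$
to $C$. With $D=\sum d_ns^n$, equation (3.1) now reads
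$$(1+s)D=\frac s{1-s}+(1-s)DC=\frac s{1-s}+\frac{(1+s)\,w_F}2\,D .$$
This is (0.2).

By (1.3), the radius of convergence of $D$ is $1/\delta(k_F)$. Since $d_n\ge0$, this radius is the smallest positive pole of $D$. By Lemma 3.3, $w_F$ increases from $0$ to $2-\chi(F)$ on $[0,1]$. So the smallest positive pole is the solution of $w_F=2$ if $\chi(F)<0$, and it is 1 otherwise. $\square$

**§4. The lengths in characteristic zero.** For the rest of the paper $K$ has characteristic 0. Fix $p$, and put $m=m_p=\max(\operatorname{ord}P,\operatorname{ord}Q)$. We drop $p$ from the notation for the lengths. The pair $(L_l,L'_l)$ equals $(1,1)$ exactly when $l>m$.

**Lemma 4.1.** *(i) Let $m\le1$. Write $P=(1-\alpha)/\xi$, $Q=(1-\beta)/\xi$ and $\gamma=\alpha+\beta$. Let $A=2j+1$ for the least integer $j\ge0$ with $\alpha+j\gamma=1$, and let $A=\infty$ if there is none. Define $A'$ in the same way from $\beta$. Then $(L_1,L'_1)=(A,A')$, with one exception: if $\gamma=1/\nu$ for a positive integer $\nu$, and $A,A'$ are not both finite, then $(L_1,L_1')=(2\nu,2\nu)$.*

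*Now let $m\ge2$, and let $a,b$ be the coefficients of $\xi^{-m}$ in $P,Q$.*

*(ii) Suppose that $a+b=0$, and put $V=P+Q-m/\xi$. Then $(L_l,L'_l)=(2,2)$ for $|V|<l\le m$. For $l\le|V|$ the pair is $(\infty,\infty)$, except that $(L_1,L'_1)=(2\nu,2\nu)$ if $V=(1-1/\nu)/\xi$ for a positive integer $\nu$.*

*(iii) Suppose that $(j+1)a+jb=0$ for an integer $j\ge0$, and put $V=(j+1)P+jQ-2jm/\xi$. Then $(L_l,L_l')$ is $(2j+1,\infty)$ for $\operatorname{ord}V<l\le m$, and it is $(\infty,\infty)$ for $l\le\operatorname{ord}V$. The corresponding statement holds with $P$ and $Q$ interchanged.*

*(iv) In all other cases $(L_l,L'_l)=(\infty,\infty)$ for $l\le m$.*

*Proof.* (i) We have $W_n=(1-\sigma_n)/\xi$, where $\sigma_{2j}=j\gamma$ and $\sigma_{2j+1}=\alpha+j\gamma$. So $L_1$ is the first time that the sequence $\sigma_1,\sigma_2,\dots$ has taken the value 1 more often than 0.

Suppose that $\gamma$ is not of the form $1/\nu$. Then the value 1 is first taken at time $A$. If $A$ is finite, no earlier $\sigma_n$ is 0. Indeed, for odd $n$ this would give $(A-n)\gamma/2=1$, and for even $n$ it would give $\gamma=0$ and hence $A=1$. Thus $L_1=A$, and likewise $L_1'=A'$.

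Suppose that $\gamma=1/\nu$. Then $A$ and $A'$ are both finite exactly when $\nu\alpha\in\{1-\nu,\dots,\nu\}$. If this fails, then $\sigma_n\notin\{0,1\}$ for $n<2\nu$, and $L_1=L_1'=2\nu$. If it holds, we may assume by symmetry that $\nu\alpha=-j$ with $0\le j<\nu$. The sequence then takes the values $0,1,1$ at the times $2j+1<2\nu<2\nu+2j+1=A$, and it avoids 0 and 1 at all other times. The interchanged sequence is positive and first takes the value 1 at $A'=2\nu-2j-1$.

(ii) The terms of odd index have order $m$, and $W_{2j}\equiv jV$ modulo multiples of $1/\xi$. If $V=\rho/\xi$, then $W_{2j}=(1-j(1-\rho))/\xi$. The same holds for $W'$.

(iii), (iv) Here $a+b\ne0$. The coefficients of $\xi^{-m}$ in the two sequences are the partial sums of $a+b+a+\cdots$ and of $b+a+b+\cdots$. At most one of all these sums vanishes. In case (iii) it is the one belonging to $W_{2j+1}=V$. $\square$

Put $M_l=(L_l+L'_l)/2$.

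**Lemma 4.2.** *All lengths at $p$ are finite if and only if one of the following holds.*

*(i) $m\le1$, and $\operatorname{res}P+\operatorname{res}Q=2-2/M$ for an integer $M\ge1$, with $\operatorname{res}P\in\{0,\frac2M,\frac4M,\dots,2-\frac2M\}$ if $M$ is odd. Then $M_1=M$.*

*(ii) $m\ge2$, and $P+Q=(m+1-1/\nu)/\xi$ for an integer $\nu\ge1$. Then $M_1=2\nu$ and $M_2=\dots=M_m=2$.*

*If all lengths at all points are finite, then $\chi(F)=0$.*

*Proof.* In Lemma 4.1(i), if $A=2j+1$ and $A'=2j'+1$, then $\operatorname{res}P=j\gamma$, $\operatorname{res}Q=j'\gamma$ and $(j+j'+1)\gamma=2$. The converse also holds. With this, the criterion is read off from Lemma 4.1.

In both cases $\sum_l(1-1/M_l)=\frac12(\operatorname{res}P+\operatorname{res}Q)$. By the residue theorem and the definition of the polar parts at infinity, $\sum_p\operatorname{res}P=\sum_p\operatorname{res}Q=2$. Hence $\chi(F)=0$. $\square$

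We now use the coordinate $z=y+\frac12$, in which $S(z)=-R(-z)$. The map $W(\xi)\mapsto-W(-\xi)$ fixes $1/\xi$ and commutes with $T$. So the pairs of lengths at $-p$ are those at $p$, interchanged. At the two *fixed points* $z=0,\infty$ we have $Q(\xi)=-P(-\xi)$ and $L_l=L'_l$. If $r$ is the residue of $P$ at a fixed point, Lemma 4.1 gives:

- if $m=1$, then $L_1$ is a finite number $M$ exactly when $r=1-1/M$;
- if $m=2$, then $L_2=2$, and $L_1$ is a finite number $2\nu$ exactly when $r=\frac32-\frac1{2\nu}$;
- if $m\ge3$ is odd, then $L_1=\dots=L_m=\infty$.

**Example.** Let $F$ be very general among complex rational functions with polynomial part of degree $n$ and with $N$ finite poles. The $N+1$ finite poles of $R$ and their opposites contribute $2(N+1)w_{1,\infty}=2(N+1)s$ to $w_F$. Infinity contributes $(n+1)w_{\infty,\infty}$ if $n$ is even, and $w_{2,2}+nw_{\infty,\infty}$ if $n$ is odd. So $\delta(k_F)$ is the largest root of, respectively,
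$$x^2-(n+N+1)x-(N+1)\qquad\text{or}\qquad x^3-(n+N)x^2-(n+2N+1)x-(N+1).$$
For $N=0$ this is Theorem 1 of [BKTAM]. If instead $F$ is a polynomial of even degree $n\geq2$ with $F(0)=2/(j+1)$, then $w_{1,\infty}$ is replaced by $w_{1,2j+1}$. We obtain the polynomial $x^{2j+1}(x^2-(n+1)x-1)+x^2+n$ found in [T].

**§5. Automorphisms and the smallest degree complexity.** Let $K=\mathbf C$. We use the following facts about a birational map $f$ of a projective surface (see [DF] and [BC]).

1. If $\delta(f)=1$, the degrees are bounded, grow linearly, or grow quadratically. In the linear case $f$ preserves a rational fibration. In the quadratic case it is birationally equivalent to an automorphism preserving an elliptic fibration.
2. If $\delta(f)>1$, then $\delta(f)$ is a Pisot or a Salem number. If in addition $f$ is birationally equivalent to an automorphism, then $\delta(f)$ is a Salem number or a reciprocal quadratic integer. In particular it is then Galois conjugate to $1/\delta(f)$.

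*Proof of Theorem 2.* Suppose that $\chi(F)\ge0$, so that $\delta(k_F)=1$. By Lemma 3.3, the series (0.2) has a pole at $s=1$ of order 1, 2 or 3, under the conditions on $\chi$ and the lengths in (a), (b) or (c) respectively. These three cases now follow from (1.3) and Fact 1.

Suppose that $\chi(F)<0$, and put $\delta=\delta(k_F)$. By Lemma 4.2 some length is infinite. Each $w_{L,L'}$ belongs to $\mathbf Q(s)$. If both lengths are finite, it is invariant under $s\mapsto1/s$. Otherwise it equals $1-h_1\cdot(1+s^L)$ with $L$ finite, or $1-h_1$. It is then less than 1 for $0<s<1$ and greater than 1 for $s>1$. Hence
$$w_F(\delta)>w_F(1/\delta)=2 .$$
So $\delta$ and $1/\delta$ are not Galois conjugate. By Fact 2, $\delta$ is a Pisot number and $k_F$ is not equivalent to an automorphism.

For the lower bound we must show that $w_F(1/\delta_0)\ge2$. All values below are taken at $s=1/\delta_0$. The equation for $\delta_0$ gives the identities
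$$2w_{1,\infty}+w_{4,4}=2,\qquad w_{2,2}+w_{5,5}+w_{\infty,\infty}=2.\tag{5.1}$$
Direct evaluation gives
$$w_{2,2}>w_{1,3}>0.45,\qquad w_{3,3}>0.62,\qquad w_{1,9}>0.63,$$
$$w_{1,\infty}>0.65,\qquad w_{3,\infty}>0.72,\qquad w_{\infty,\infty}>0.78 .$$
Also $w_{L,L'}$ increases with $L$ and $L'$. By Lemma 3.2, every nonzero term of $w_F$ therefore exceeds $0.45$. There are $\sum m_p$ such terms, and $\chi(F)<0$ forces $\sum m_p\ge3$.

An infinite length gives either a term $w_{\infty,\infty}$ or two terms $w_{L,\infty}$ at opposite points. So $w_F>2$ if there are at least four terms. If there are exactly three, the symmetry $z\mapsto-z$ leaves three possibilities.

*A fixed point has $m=3$.* Then $w_F=3w_{\infty,\infty}>2$.

*The fixed points have $m=2$ and $m=1$.* Then $w_F=w_{2,2}+w_{2\nu,2\nu}+w_{M,M}$, where at least one of $2\nu$ and $M$ is infinite. The other is not 2, because $\chi(F)\neq0$. The two residues have sum 2. So $2\nu=4$ would force $M=4$, and $M=3,4$ would force $2\nu=6,4$ respectively. The other length is thus at least 5, and (5.1) gives $w_F\ge2$.

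*A pair $\pm p$ and one fixed point have $m=1$.* Then $w_F=2w_{L,L'}+w_{M,M}$. The residue at the fixed point equals the number $\gamma$ attached to $p$ in Lemma 4.1(i).

If $L$ and $L'$ are finite, then $M=\infty$ and $\gamma=4/(L+L')$. The value $L+L'=4$ would give $\chi(F)=0$, and the values 6 and 8 would make $M$ finite. So $L+L'\ge10$. Since $h_L$ is increasing and concave in $L$, we get $w_F\ge2w_{1,9}+w_{\infty,\infty}>2$.

Otherwise we may assume that $L'=\infty$. If $M\ge4$, then (5.1) gives $w_F\geq2$. The value $M=2$ is impossible, since $\gamma=1/2$ makes $L'$ finite. If $M=3$, then $\gamma=2/3$, and $L=1$ would force $L'=5$. So $L\ge3$ and $w_F\ge2w_{3,\infty}+w_{3,3}>2$.

Finally, for $F=3/4$ the residues are $5/4$ at $z=\frac12$ and $3/4$ at infinity. Thus $w_F=2w_{1,\infty}+w_{4,4}$, and $\delta(k_F)=\delta_0$ by (5.1). $\square$

The substitution $z\mapsto1/z$ in (1.1) replaces $R(z)$ by $2/z-R(1/z)/z^2$, and gives a birationally equivalent map. Recall that $F=2-yR$.

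**Theorem 5.1.** *The degrees of $k_F^n$ grow quadratically if and only if, possibly after this substitution, $R$ is one of the following.*

*(1) $R=\big(\frac12\frac{dB}{dz}+C\big)/B$. Here $B\ne0$ and $C$ are polynomials in $z$, both even or both odd, with $\deg B\le4$ and $\deg C\le2$. When they are regarded as binary forms of degrees 4 and 2, $C$ vanishes at no multiple root of $B$ in $\mathbf P^1$.*

*(2) $R=(\frac43z+b)/(z^2-p^2)$, with $p\ne0$ and $b\in\{0,\pm\frac43p\}$.*

*(3) $R=(\frac32z+b)/(z^2-p^2)$, with $p\ne0$ and $b$ arbitrary.*

*(4) $R=b+\dfrac3{4z}$ or $R=b+\dfrac2{3z}$, with $b\ne0$.*

*Proof.* By Theorem 2 and Lemma 4.2, we must find all $R$ whose lengths are finite. The integers $M_{p,l}\ge2$ then satisfy $\sum(1-1/M_{p,l})=2$. So they form one of the lists
$$(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$

For the first list, $\sum m_p\,p$ is a divisor of degree 4 that is invariant under $z\mapsto-z$. It is the divisor of a binary quartic $B$, which is even or odd in $z$. Lemma 4.2 requires $P+Q=m_p/\xi$ at each point. This says that the odd part $(R+S)/2$ of $R$ is $\frac1{2B}\frac{dB}{dz}$. The form $\frac12(R-S)\,dz$ has polar parts $\frac12(P-Q)\,d\xi$. Its pole at $p$ must have order at most $m_p$, with equality if $m_p\ge2$. This gives (1).

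Now consider the lists with three entries. A fixed point cannot have $m=3$. If a pair $\pm p$ carries two of the entries, these are equal, and we may place the third at infinity. Lemma 4.2(i) gives (2) and (3). Otherwise we may assume that $m_\infty=2$ and $m_0=1$. The entries at infinity are $(2,4)$ or $(2,6)$, and we obtain (4).

Conversely, each function listed satisfies the criterion of Lemma 4.2 at every point. $\square$

The cubic automorphisms $F=ay^3+ay^2+by+2$ of [BKTAM] are the case $B=1$ of (1). Recurrences of the listed shapes are familiar from the theory of discrete Painlevé equations, and we do not claim the individual maps as new. The content of Theorem 5.1 is that the list is complete.

### References

[A] D. Arinkin, Fourier transform and middle convolution for irregular $\mathcal D$-modules. arXiv:0808.0699.

[BC] J. Blanc and S. Cantat, Dynamical degrees of birational transformations of projective surfaces. J. Amer. Math. Soc. 29 (2016), 415–471.

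[BD] E. Bedford and J. Diller, Dynamics of a two parameter family of plane birational maps: maximal entropy. J. Geom. Anal. 16 (2006), 409–430.

[BKTAM] E. Bedford, K. Kim, T. T. Truong, N. Abarenkova and J-M. Maillard, Degree complexity of a family of birational maps. arXiv:0711.1186.

[DF] J. Diller and C. Favre, Dynamics of bimeromorphic maps of surfaces. Amer. J. Math. 123 (2001), 1135–1169.

[H] R. G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations. Proc. R. Soc. A 473 (2017), 20160831.

[RGWMS] A. Ramani, B. Grammaticos, R. Willox, T. Mase and J. Satsuma, Calculating the algebraic entropy of mappings with unconfined singularities. arXiv:1711.09237.

[T] T. T. Truong, Degree complexity of a family of birational maps: II. Exceptional cases. arXiv:0801.0076.
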